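\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\numberwithin{equation}{section}

\begin{document}

\title{On coarse embeddability of unions of subsets of uniformly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
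\maketitle

\begin{abstract}
We show that neither coarse nor bilipschitz embeddability into uniformly convex Banach spaces is preserved by finite unions. More precisely, we construct a locally finite graph which is a union of two subsets, each admitting a bilipschitz embedding into a uniformly convex space $E$, and which does not embed coarsely into any Banach space of nontrivial type. The distances from $n$-dimensional subspaces of $E$ to Euclidean spaces can be made to grow as slowly as one wishes. They cannot be bounded, because of the Hilbert space union theorems of Dadarlat and Guentner and of K.~Makarychev and Y.~Makarychev.

In the second part of the paper we characterize, in terms of truncations of the metric, the Banach spaces whose subsets do satisfy a coarse union theorem with a uniformly convex target, or with a target of nontrivial type.
\end{abstract}

\section{Introduction}\label{S:Intro}

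This paper concerns the following question, which is the starting point of the work of Ostrovskii and Randrianantoanina \cite{OR}.

\begin{question}\label{Q:Gen}
Suppose that a metric space $X$ is covered by two subsets, each of which embeds well into a space of some class. Must $X$ embed, perhaps less well, into a space of the same class, or at least of a somewhat larger one?
\end{question}

Before listing the known answers we fix the terminology.

\begin{definition}
A map $f:(X,d_X)\to(Y,d_Y)$ is a \emph{coarse embedding} if there are non-decreasing functions $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ with $\rho_1(t)\to\infty$ as $t\to\infty$, such that
\[\rho_1(d_X(u,v))\le d_Y(f(u),f(v))\le\rho_2(d_X(u,v))\qquad(u,v\in X).\]
If one can take $\rho_1(t)=ct$ and $\rho_2(t)=Dct$, then $f$ is a \emph{bilipschitz embedding with distortion at most $D$}. An injective map $f$ is a \emph{uniform embedding} if $f$ and $f^{-1}$ are uniformly continuous.
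\end{definition}

\begin{definition}
A Banach space $Y$ has \emph{type $p$ with constant $T$} if
\[\Big(\EE\Big\|\sum_i\e_iy_i\Big\|^2\Big)^{1/2}\le T\Big(\sum_i\|y_i\|^p\Big)^{1/p}\]
for all finite sequences in $Y$, where the $\e_i$ are independent random signs. It has \emph{nontrivial type} if this holds for some $p>1$ and $T<\infty$.
\end{definition}

Every superreflexive space, and in particular every uniformly convex space, has nontrivial type.

Question~\ref{Q:Gen} has a positive answer for ultrametric spaces \cite{MN13}. For Hilbert spaces the answer is positive in both the coarse and the bilipschitz sense.

\begin{theorem}[Dadarlat, Guentner {\cite[Corollary 4.5]{DG07}}]\label{T:DG}
Coarse embeddability into a Hilbert space is preserved by finite unions.
\end{theorem}

\begin{theorem}[K.~Makarychev, Y.~Makarychev \cite{MM16}]\label{T:MM}
If $X=A\cup B$, where $A$ and $B$ embed into $\ell_2$ with distortions $D_A$ and $D_B$, then $X$ embeds into $\ell_2$ with distortion at most $7D_AD_B+2(D_A+D_B)$.
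\end{theorem}

See \cite{CMMV} for recent estimates for unions of many Euclidean sets. In \cite{MM16} it was conjectured that Theorem~\ref{T:MM} has no analogue for $L_p$ with $p\ne2,\infty$. A natural source of counterexamples is the construction of twisted unions \cite{JLS86,NR17}, in which two copies of a set, carrying different metrics, are joined point by point. However, it was shown in \cite{OR} that the twisted unions of hypercubes proposed for $p=1$ embed into $L_1$ with bounded distortion.

A failure of the union theorem for one particular space leaves open the possibility that the union embeds into another space with similar properties. The principal class to consider is that of uniformly convex spaces. In the linear theory, superreflexivity survives the formation of twisted sums \cite{ELP75}. In coarse geometry, embeddings into uniformly convex spaces have been studied intensively since the work of Kasparov and Yu \cite{KY06} on the coarse Novikov conjecture.

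\begin{problem}\label{P:UC}
Let $X=A\cup B$, where $A$ and $B$ embed coarsely (respectively, bilipschitzly) into uniformly convex spaces. Does $X$ have the same property?
\end{problem}

The coarse version was studied by Ren \cite{Ren}, who obtained a positive answer when $A$ and $B$ move away from each other outside bounded sets. Our main result answers both versions in the negative, with a single example. We call a normed space \emph{$D$-Euclidean} if its Banach--Mazur distance to a Hilbert space is at most $D$.

\begin{theorem}\label{T:Main}
Let $D_n\ge2$ and $D_n\to\infty$. There exist a separable Banach lattice $E$ and a connected locally finite graph $X$, endowed with its shortest path metric, with the following properties.
\begin{enumerate}[{\rm(a)}]
\item $E$ is uniformly convex and uniformly smooth, and it has type $2$ and cotype $q$ for every $q>2$. For every $n$, each subspace of $E$ of dimension at most $n$ is $D_n$-Euclidean.
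\item The vertex set of $X$ is a union of two subsets $A$ and $B$, each of which embeds into $E$ with distortion bounded by an absolute constant.
\item $X$ does not admit a coarse embedding into any Banach space of nontrivial type.
\end{enumerate}
\end{theorem}

The assumption $D_n\to\infty$ is necessary. If $\liminf D_n<\infty$, then $E$ is isomorphic to a Hilbert space, and Theorem~\ref{T:MM} gives a bilipschitz embedding of $X$ into $\ell_2$. Thus no bound on the growth of Euclidean distances in the ambient space, short of boundedness, implies even the weakest of the conclusions considered above.

\begin{remark}
The standard examples of metric spaces with no coarse embedding into spaces of nontrivial type are grids in $\ell_\infty^n$ \cite{MN08} and super-expanders \cite{Laf09,MN14}. The graph $X$ is much closer to a Hilbert space than these are. By (a), (b) and Theorem~\ref{T:MM}, its $n$-point subsets embed into $\ell_2$ with distortion $O(D_n^2)$.
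\end{remark}

Rescaling the finite pieces from which $X$ is built gives two further consequences. Recall that a metric space has \emph{bounded geometry} if, for every $R$, the cardinalities of its balls of radius $R$ are uniformly bounded.

\begin{corollary}\label{C:Scale}
Let $E$ be the space constructed for Theorem~\ref{T:Main}.
\begin{enumerate}[{\rm(a)}]
\item There is a union of two sets, each bilipschitzly embeddable into $E$, which has no uniform embedding into a space of nontrivial type.
\item For every unbounded non-decreasing $\rho:[0,\infty)\to[0,\infty)$ there is such a union which has bounded geometry and admits no Lipschitz map $f$ into a space of nontrivial type with $\|f(u)-f(v)\|\ge\rho(d(u,v))$ for all $u,v$.
\end{enumerate}
\end{corollary}

The graph $X$ is assembled from twisted unions of two metrics on a cube. The proof of non-embeddability rests on one observation. A Lipschitz map on a twisted union gives two maps on the cube whose difference is \emph{bounded}. We prove in Section~\ref{S:Bounded} that a bounded function on a hypercube, with values in a space of nontrivial type, cannot distinguish translations by cliques of a Hadamard graph from translations by its independent sets. In Section~\ref{S:Norms} we construct almost Euclidean norms which do distinguish them. Theorem~\ref{T:Main} and Corollary~\ref{C:Scale} are proved in Section~\ref{S:Twisted}.

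This argument has several predecessors. The use of commuting translations to show that bounded maps are insensitive to a combinatorial pattern was suggested by the theory of stable metrics of Krivine and Maurey \cite{KM81} and Raynaud \cite{Ray83}. There the pattern is the order of the indices, and stability is applied to unions in \cite[Section 6]{OR}. We replace the order by a quasi-random graph and use the counting argument for such graphs (cf.~\cite{CGW89}). Nontrivial type enters only through Bourgain's Hausdorff--Young inequality, as it does in Lafforgue's work \cite{Laf09}.

The positive results of \cite{OR} depend on the theorem of Mendel and Naor \cite{MN15} that the truncated metric $\min\{1,\|x-y\|_1\}$ embeds bilipschitzly into $L_1$. In Section~\ref{S:Trunc} we show that, in the coarse setting, a weak form of truncation is exactly what a union theorem requires (Theorem~\ref{T:Trunc}).

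We note two limitations. Our sets $A$ and $B$ lie in a specially constructed space, so we make no claim about unions of subsets of $L_p$. Also, the graph $X$ has unbounded degrees; see Problem~\ref{P:BG}.

\section{Preliminary facts and notation}

All Banach spaces are real and nonzero. For unexplained terminology see \cite{BL00,LT79,Ost13}. Expectations over finite sets, and the spaces $L_2(Q;Y)$ for finite $Q$, refer to the uniform probability measure. We write $\asymp$ for equivalence up to absolute constants.

For $a,b\in\F^n$ let $\langle a,b\rangle=\sum_ia_ib_i\in\F$. For a function $\psi$ on $\F^n$ with values in a Banach space, put $\widehat\psi(a)=\EE_b(-1)^{\langle a,b\rangle}\psi(b)$.

\begin{theorem}[Bourgain \cite{Bou82}]\label{T:Bourgain}
If $Z$ has nontrivial type, then there are $s\in[2,\infty)$ and $K<\infty$ such that for all $n$ and all $\psi:\F^n\to Z$,
\begin{equation}\label{E:HY}
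\Big(\sum_{a\in\F^n}\|\widehat\psi(a)\|^s\Big)^{1/s}\le K\big(\EE_b\|\psi(b)\|^2\big)^{1/2}.
\end{equation}
\end{theorem}

If $Y$ has nontrivial type, then so does $L_2([0,1];Y)$, and this space contains an isometric copy of $L_2(Q;Y)$ for every finite $Q$. Hence there are $s=s(Y)$ and $K=K(Y)$ for which \eqref{E:HY} holds in all the spaces $Z=L_2(Q;Y)$. This is the meaning of $s$ and $K$ in Sections~\ref{S:Bounded} and~\ref{S:Twisted}.

We call a Banach lattice \emph{$2$-convex}, respectively \emph{$q$-concave}, if
\[\Big\|\Big(\sum_l|x_l|^2\Big)^{1/2}\Big\|\le\Big(\sum_l\|x_l\|^2\Big)^{1/2},\quad\text{respectively}\quad
\Big(\sum_l\|x_l\|^q\Big)^{1/q}\le\Big\|\Big(\sum_l|x_l|^q\Big)^{1/q}\Big\|,\]
for all finite sequences. Thus our convexity and concavity constants are always equal to $1$. A $q$-concave lattice is $q'$-concave for $q'\ge q$ \cite[Proposition 1.d.5]{LT79}. For $q\ge2$, both properties pass to sublattices and, by Minkowski's inequality, to $\ell_2$-sums.

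\begin{theorem}[{\cite[Theorem 1.f.1]{LT79}}]\label{T:Figiel}
A $2$-convex and $q$-concave Banach lattice, $2\le q<\infty$, is uniformly smooth and uniformly convex, with moduli of power types $2$ and $q$. In particular, it has type $2$ and cotype $q$.
\end{theorem}

We now describe the graph used throughout the paper.

\begin{definition}\label{D:Gamma}
Let $k\ge2$ and $m\ge1$. The \emph{Hadamard graph} $\Gamma_{k,m}$ has vertex set $J=\{1,\dots,k\}\times\F^m$. The vertices $(i,a)$ and $(l,b)$ are adjacent if and only if $i\ne l$ and $\langle a,b\rangle=1$. A \emph{transversal} is a set
\[T(\mathbf a)=\{(1,a_1),\dots,(k,a_k)\},\qquad \mathbf a=(a_1,\dots,a_k)\in(\F^m)^k.\]
We denote by $\cC$ the family of transversals which are cliques, and by $\cI$ the family of transversals which are independent sets.
\end{definition}

Both families are nonempty: take all $a_i$ equal to the first unit vector, or all equal to $0$. Every clique of $\Gamma_{k,m}$ has at most $k$ vertices.

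\section{On bounded functions on hypercubes}\label{S:Bounded}

In this section $Y$ has nontrivial type and $Q=\{0,1\}^J$. We identify points of $Q$ with subsets of $J$, and write $\|\cdot\|$ for the norm of $L_2(Q;Y)$ and for the corresponding operator norm. For $S\subset J$ let $\tau_Sg(x)=g(x\triangle S)$. The operators $\tau_S$ are commuting isometries of $L_2(Q;Y)$.

Our goal is the following inequality. Its main term has an absolute constant, and its error term is small when $N$ is large and $m$ is large in terms of $N$ and $k$.

\begin{theorem}\label{T:Poincare}
Let $N\ge1$, and let $\mathcal S_N$ be the family of symmetric differences of at most $N$ members of $\cI$. Then for every $g:Q\to Y$,
\begin{equation}\label{E:Poincare}
\EE_{C\in\cC}\|g-\tau_Cg\|\le2\max_{S\in\mathcal S_N}\|g-\tau_Sg\|+\eta\|g\|,
\end{equation}
where $\eta=K\big(2N^{-1/s}+N2^{k^2-m/s}\big)$.
\end{theorem}

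We use the averaging operators
\[P_\cC=\EE_{C\in\cC}\tau_C,\qquad P_\cI=\EE_{T\in\cI}\tau_T,\qquad
R_\cC=\Big(\frac{1+P_\cC}2\Big)^N,\qquad R_\cI=\Big(\frac{1+P_\cI}2\Big)^N.\]
All four are contractions.

\begin{lemma}\label{L:Count}
$\|P_\cC-P_\cI\|\le K2^{k^2-m/s}$.
\end{lemma}

\begin{proof}
Put $p=\binom k2$ and $\beta=K2^{-m/s}$. For a set $G$ of two-element subsets of $\{1,\dots,k\}$ let
\[\chi_G(\mathbf a)=\prod_{\{i,l\}\in G}(-1)^{\langle a_i,a_l\rangle}.\]
We claim that
\begin{equation}\label{E:chi}
\big\|\EE_{\mathbf a}\,\chi_G(\mathbf a)\tau_{T(\mathbf a)}\big\|\le\beta\qquad\text{if }G\ne\emptyset.
\end{equation}
Choose $\{i,l\}\in G$ and fix all entries of $\mathbf a$ except $a=a_i$ and $b=a_l$. Then
\[\chi_G(\mathbf a)\tau_{T(\mathbf a)}=(-1)^{\langle a,b\rangle}U(a)V(b),\]
where each of $U(a)$ and $V(b)$ is a translation multiplied by a sign. Given $g\in L_2(Q;Y)$, let $\psi(b)=V(b)g$. Since $\|\psi(b)\|=\|g\|$, inequality \eqref{E:HY} gives
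\[\big\|\EE_{a,b}(-1)^{\langle a,b\rangle}U(a)V(b)g\big\|\le\EE_a\|\widehat\psi(a)\|
\le2^{-m/s}\Big(\sum_a\|\widehat\psi(a)\|^s\Big)^{1/s}\le\beta\|g\|.\]
Averaging over the fixed entries proves \eqref{E:chi}.

The indicator of the event $T(\mathbf a)\in\cC$ equals $2^{-p}\sum_G(-1)^{|G|}\chi_G(\mathbf a)$. Let $\pi$ be the probability of this event, and let $P=\EE_{\mathbf a}\tau_{T(\mathbf a)}$. By \eqref{E:chi},
\[\|2^p\pi P_\cC-P\|\le2^p\beta.\]
Applying this to a constant function we get $|2^p\pi-1|\le2^p\beta$. Hence $\|P_\cC-P\|\le2^{p+1}\beta$. The indicator of the event $T(\mathbf a)\in\cI$ equals $2^{-p}\sum_G\chi_G(\mathbf a)$, so the same bound holds for $\|P_\cI-P\|$. It remains to note that $p+2\le k^2$.
\end{proof}

\begin{lemma}\label{L:Smooth}
For every $g:Q\to Y$ we have $\EE_{C\in\cC}\|(1-\tau_C)R_\cC g\|\le2KN^{-1/s}\|g\|$.
\end{lemma}

\begin{proof}
Let $C_0,\dots,C_N$ be independent uniformly distributed members of $\cC$. Define $\psi:\F^{N+1}\to L_2(Q;Y)$ by $\psi(b)=\tau_{C_0}^{b_0}\cdots\tau_{C_N}^{b_N}g$. Its Fourier coefficient at the $l$-th unit vector is
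\[\widehat\psi(e_l)=\frac{1-\tau_{C_l}}2\prod_{i\ne l}\frac{1+\tau_{C_i}}2\,g.\]
By \eqref{E:HY} and H\"older's inequality,
\[\frac1{N+1}\sum_{l=0}^N\|\widehat\psi(e_l)\|\le K(N+1)^{-1/s}\|g\|.\]
The conditional expectation of $\widehat\psi(e_l)$ given $C_l$ is $\frac12(1-\tau_{C_l})R_\cC g$. We take expectations and apply Jensen's inequality to each summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Poincare}]
Write
\[g=(g-R_\cI g)+(R_\cI-R_\cC)g+R_\cC g,\]
apply $1-\tau_C$, and average the norms over $C\in\cC$. The operator $R_\cI$ is a convex combination of the $\tau_S$ with $S\in\mathcal S_N$. So the first summand contributes at most $2\max_{S\in\mathcal S_N}\|g-\tau_Sg\|$. By telescoping, $\|R_\cI-R_\cC\|\le\frac N2\|P_\cI-P_\cC\|$. So, by Lemma~\ref{L:Count}, the second summand contributes at most $KN2^{k^2-m/s}\|g\|$. The third is estimated in Lemma~\ref{L:Smooth}.
\end{proof}

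\section{On almost Euclidean norms which detect cliques}\label{S:Norms}

Let $W\subset[0,1]^J$ be the convex hull of the indicators of all cliques of $\Gamma_{k,m}$, including the empty set and the singletons. Every $w\in W$ satisfies
\begin{equation}\label{E:W}
\sum_{i\in J}w_i\le k,\qquad\sum_{i\in T}w_i\le1\quad\text{for all }T\in\cI.
\end{equation}
For $0<\theta<1$ we define a lattice norm on $\R^J$ by
\[\|x\|_\theta=\max_{w\in W}\Big(\frac1k\sum_{i\in J}w_i^\theta x_i^2\Big)^{1/2}.\]
This is an explicit form of interpolation between a Euclidean norm and a combinatorial norm; cf.~\cite{Pis79}. The Euclidean norm of $\R^J$ is denoted by $|x|$.

\begin{lemma}\label{L:Theta}
Let $0<\theta<\s<1$.
\begin{enumerate}[{\rm(a)}]
\item $\|x\|_\s\le\|x\|_\theta\le k^{-1/2}|x|$ for all $x$.
\item $\|\1_C\|_\theta=1$ for $C\in\cC$, and $\|\1_T\|_\theta\le k^{-\theta/2}$ for $T\in\cI$.
\item If $x\in[-1,1]^J$, then $\|x\|_\s\le\|x\|_\theta^\alpha$, where $\alpha=(1-\s)/(1-\theta)$.
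\item $(\R^J,\|\cdot\|_\theta)$ is $2$-convex and $q$-concave for $q=2/(1-\theta)$.
\item Every $n$-dimensional subspace of $(\R^J,\|\cdot\|_\theta)$ is $n^{\theta/2}$-Euclidean.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $0\le w_i\le1$. The first claim of (b) follows from (a) and the choice $w=\1_C$. For the second, H\"older's inequality and \eqref{E:W} give $\sum_{i\in T}w_i^\theta\le k^{1-\theta}$.

(c) We have $\s=\alpha\theta+(1-\alpha)$. By H\"older's inequality and \eqref{E:W},
\[\frac1k\sum_iw_i^\s x_i^2\le\Big(\frac1k\sum_iw_i^\theta x_i^2\Big)^\alpha\Big(\frac1k\sum_iw_ix_i^2\Big)^{1-\alpha}\le\|x\|_\theta^{2\alpha}.\]

(d) The $2$-convexity is immediate from the definition. Let $x^1,\dots,x^n$ be nonzero vectors, and let $w^l\in W$ attain the maximum in the definition of $\|x^l\|_\theta$. Put
\[\Sigma=\sum_l\|x^l\|_\theta^q,\qquad c_l=\|x^l\|_\theta^q/\Sigma,\qquad w=\sum_lc_lw^l\in W.\]
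For each $i$, H\"older's inequality gives
\[\sum_l(c_lw_i^l)^\theta(x_i^l)^2\le w_i^\theta\Big(\sum_l|x_i^l|^q\Big)^{2/q}.\]
Summing over $i$ and dividing by $k$, we get
\[\sum_lc_l^\theta\|x^l\|_\theta^2\le\Big\|\Big(\sum_l|x^l|^q\Big)^{1/q}\Big\|_\theta^2,\]
where on the right the operations are coordinatewise. Since $q\theta+2=q$, the left-hand side equals $\Sigma^{1-\theta}=\Sigma^{2/q}$.

(e) We use the determinant argument of Lewis \cite{Lew78}. Let $F$ be the subspace. By continuity of the Banach--Mazur distance, it is enough to prove the claim with $W$ replaced by $W_\delta=W+\delta\1_J$, $\delta>0$. Choose $w\in W_\delta$ maximizing the determinant of the form $\sum_iw_i^\theta x_iy_i$ in some fixed basis of $F$. Let $f^1,\dots,f^n$ be an orthonormal basis of $F$ for this form, and put $g_i=\sum_l(f_i^l)^2$. Then $\sum_iw_i^\theta g_i=n$.

For $v\in W_\delta$, the derivative of the logarithm of the determinant in the direction $v-w$ is $\theta\sum_i(v_i-w_i)w_i^{\theta-1}g_i$, and it is not positive. Hence
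\[\sum_i\frac{v_i}{w_i}\,w_i^\theta g_i\le n.\]
Let $x\in F$ satisfy $\sum_iw_i^\theta x_i^2=1$. Then $x_i^2\le g_i$ by the Cauchy--Schwarz inequality, and Jensen's inequality gives
\[\sum_iv_i^\theta x_i^2=\sum_i\Big(\frac{v_i}{w_i}\Big)^\theta w_i^\theta x_i^2\le\Big(\sum_i\frac{v_i}{w_i}\,w_i^\theta x_i^2\Big)^\theta\le n^\theta.\]
So the maximum over $v\in W_\delta$ of the left-hand side lies between $1$ and $n^\theta$, as required.
\end{proof}

We now fix the sequence $(D_n)$ of Theorem~\ref{T:Main}. For each integer $j\ge2$ we choose parameters in the following order, suppressing their dependence on $j$.
\begin{enumerate}[(P1)]
\item Choose $\s\in(0,1/j]$ so that $n^{\s/2}\le2$ whenever $D_n<4j$.
\item Put $r=\lceil j^{2/\s}\rceil$, $N=r^j$ and $H=2jN$.
\item Choose $k\ge2$, and define $\theta$ by $k^{\theta/2}=H$. We take $k$ so large that $\theta\le\s/2$, and that $n^{\theta/2}\le2$ whenever $D_n<4jH$.
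\item Choose $m$ so that $2^{m/j}\ge jrN2^{k^2}$.
\end{enumerate}
These choices are possible because only finitely many $n$ are involved in (P1) and in (P3). Define two norms on $\R^J$ by
\[p_0(x)=\big(\|x\|_\theta^2+k^{-1-\theta}|x|^2\big)^{1/2},\qquad
p_1(x)=\big(p_0(x)^2+j^2\|x\|_\s^2\big)^{1/2},\]
and let $E_{j,\e}=(\R^J,p_\e)$ for $\e=0,1$.

\begin{lemma}\label{L:Two}
These norms have the following properties.
\begin{enumerate}[{\rm(a)}]
\item $p_0\le p_1$ on $\R^J$, and $p_1\le2p_0+r$ on $[-1,1]^J$.
\item If $C\in\cC$, then $p_0(\1_C)\le2$ and $p_1(\1_C)\ge j$.
\item If $S\in\mathcal S_N$, then $p_1(\1_S)\le1$.
\item $E_{j,0}$ and $E_{j,1}$ are $2$-convex and $2/(1-1/j)$-concave. Their subspaces of dimension at most $n$ are $D_n$-Euclidean.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $\alpha$ of Lemma~\ref{L:Theta}(c) satisfies $1-\alpha\ge\s-\theta\ge\s/2$. For $u\ge0$ we have $ju^\alpha\le\max\{u,j^{1/(1-\alpha)}\}\le u+r$. Thus on $[-1,1]^J$,
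\[p_1(x)\le p_0(x)+j\|x\|_\s\le p_0(x)+\|x\|_\theta+r\le2p_0(x)+r.\]

(b) By Lemma~\ref{L:Theta}(b), $p_0(\1_C)^2=1+k^{-\theta}$ and $\|\1_C\|_\s=1$.

(c) For $T\in\cI$, Lemma~\ref{L:Theta}(a),(b) gives
\[p_1(\1_T)^2\le(2+j^2)k^{-\theta}\le4j^2/H^2=1/N^2.\]
The indicator $\1_S$ is dominated by a sum of at most $N$ vectors $\1_T$ of this kind.

(d) Each of the two spaces is the diagonal sublattice of an $\ell_2$-sum of lattices covered by Lemma~\ref{L:Theta}(d) and a Euclidean space. This proves the first claim.

Let $\Delta_\e$ be the Euclidean distance of $(F,p_\e)$, where $\dim F\le n$. By Lemma~\ref{L:Theta}(e), $\Delta_0\le n^{\theta/2}$ and $\Delta_1\le n^{\s/2}$. By Lemma~\ref{L:Theta}(a),
\[k^{-1-\theta}|x|^2\le p_0(x)^2\le2k^{-1}|x|^2,\qquad p_0\le p_1\le2jp_0.\]
Hence $\Delta_0\le2H$ and $\Delta_1\le2j\Delta_0$. There are three cases.
\begin{itemize}
\item If $D_n<4j$, then $\Delta_0,\Delta_1\le2$ by (P1).
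\item If $4j\le D_n<4jH$, then $\Delta_0\le2$ by (P3), and so $\Delta_1\le4j$.
\item If $D_n\ge4jH$, then $\Delta_0\le2H$ and $\Delta_1\le4jH$.
\end{itemize}
In each case $\Delta_0,\Delta_1\le D_n$.
\end{proof}

The space of Theorem~\ref{T:Main} is
\begin{equation}\label{E:E}
E=\Big(\ell_2\oplus\bigoplus_{j\ge2}\big(E_{j,0}\oplus E_{j,1}\big)\Big)_{\ell_2}.
\end{equation}

\begin{proposition}\label{P:E}
The space $E$ satisfies part {\rm(a)} of Theorem~\ref{T:Main}.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Two}(d), $E$ is $2$-convex and $4$-concave. For each $q>2$ it becomes $q$-concave after finitely many finite-dimensional summands are removed. Theorem~\ref{T:Figiel} now gives uniform convexity, uniform smoothness, and the claims about type and cotype.

A subspace of $E$ of dimension at most $n$ is contained in the $\ell_2$-sum of its projections to the summands in \eqref{E:E}. Each of these projections is $D_n$-Euclidean, and hence so is their $\ell_2$-sum.
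\end{proof}

\section{On non-embeddability of twisted unions}\label{S:Twisted}

We form a twisted union of two cubes, carrying the norms $p_0$ and $p_1$. In order to obtain a graph, we discretize the cubes and subdivide the edges that join them.

\begin{definition}\label{D:Xj}
For $j\ge2$, fix a finite set $M_j$ with $Q\subset M_j\subset[0,1]^J$ such that every point of $[0,1]^J$ is within $p_1$-distance $1/2$ of $M_j$. The graph $X_j$ has vertex set $M_j\times\{0,1,\dots,2r\}$ and the following edges:
\begin{itemize}
\item \emph{vertical} edges joining $(x,t)$ and $(x,t+1)$;
\item \emph{horizontal} edges joining $(x,0)$ and $(y,0)$ whenever $0<p_0(x-y)\le2$;
\item \emph{horizontal} edges joining $(x,2r)$ and $(y,2r)$ whenever $0<p_1(x-y)\le2$.
\end{itemize}
We denote its shortest path metric by $d_j$, and put
\[X_{j,0}=\{(x,t):t\le r\},\qquad X_{j,1}=\{(x,t):t>r\},\qquad h(x,t)=\min\{t,2r-t\}.\]
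\end{definition}

\begin{lemma}\label{L:Dist}
Let $\e\in\{0,1\}$, and let $u=(x,t)$ and $v=(y,t')$ belong to $X_{j,\e}$. If $x=y$, then $d_j(u,v)=|h(u)-h(v)|$. If $x\ne y$, then
\begin{equation}\label{E:Dist}
\max\Big\{\frac{p_\e(x-y)}4,\ h(u)+h(v)+1\Big\}\le d_j(u,v)\le p_\e(x-y)+h(u)+h(v)+1.
\end{equation}
\end{lemma}

\begin{proof}
The case $x=y$ is clear. Let $x\ne y$. Divide the segment $[x,y]$ into $\lceil p_\e(x-y)\rceil$ equal parts, and move each interior division point to a point of $M_j$ within $p_\e$-distance $1/2$. Consecutive points are then at $p_\e$-distance at most $2$. This gives a horizontal path at the level $2r\e$, and the upper bound follows.

Every path from $u$ to $v$ contains a horizontal edge, so its length is at least $h(u)+h(v)+1$. Since $p_0\le p_1$, it contains at least $p_0(x-y)/2$ horizontal edges. This finishes the proof for $\e=0$.

Let $\e=1$. A path which avoids the level $0$ has length at least $p_1(x-y)/2$. A path which visits that level has at least $2r$ vertical edges. By Lemma~\ref{L:Two}(a), its length is at least $2r+p_0(x-y)/2\ge p_1(x-y)/4$.
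\end{proof}

Let $(e_x)_{x\in M_j}$ be the unit vector basis of $\ell_2(M_j)$. By Lemma~\ref{L:Dist}, the map
\begin{equation}\label{E:Phi}
\Phi_{j,\e}:X_{j,\e}\to E_{j,\e}\oplus_2\ell_2(M_j),\qquad\Phi_{j,\e}(x,t)=\big(x,\,(h(x,t)+1)e_x\big),
\end{equation}
satisfies $\|\Phi_{j,\e}(u)-\Phi_{j,\e}(v)\|\asymp d_j(u,v)$. The whole graph behaves very differently from its two halves.

\begin{theorem}\label{T:Block}
Let $Y$ have nontrivial type, and let $j\ge\max\{2s,6K\}$, where $s=s(Y)$ and $K=K(Y)$. Then for every $1$-Lipschitz map $f:X_j\to Y$ there are $u,v\in X_j$ with
\[d_j(u,v)\ge j/4\qquad\text{and}\qquad\|f(u)-f(v)\|\le6.\]
\end{theorem}

\begin{proof}
For $x\in Q$ put
\[f_0(x)=f(x,0),\qquad f_1(x)=f(x,2r),\qquad g(x)=f_1(x)-f_0(x).\]
The vertical paths show that $\|g(x)\|\le2r$ for all $x$.

Since $p_0$ and $p_1$ are lattice norms, the $p_\e$-distance between $x$ and $x\triangle S$ is $p_\e(\1_S)$. Let $S\in\mathcal S_N$. By Lemma~\ref{L:Two}(a),(c), the points $x$ and $x\triangle S$ are equal or adjacent both at the level $0$ and at the level $2r$. Therefore $\|g-\tau_Sg\|\le2$.

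By (P2), (P4) and the assumptions on $j$, the number $\eta$ of Theorem~\ref{T:Poincare} satisfies
\[2r\eta\le4Kr^{1-j/s}+2KrN2^{k^2-m/j}\le\frac{4K}r+\frac{2K}j\le\frac{6K}j\le1.\]
Thus Theorem~\ref{T:Poincare} gives $\EE_{C\in\cC}\|g-\tau_Cg\|\le5$.

For $C\in\cC$, the points $x$ and $x\triangle C$ are adjacent at the level $0$ by Lemma~\ref{L:Two}(b). So $\|f_0-\tau_Cf_0\|\le1$, and hence
\[\EE_{C\in\cC}\|f_1-\tau_Cf_1\|\le6.\]
Choose $C\in\cC$ and $x\in Q$ with $\|f_1(x)-f_1(x\triangle C)\|\le6$, and let $u=(x,2r)$ and $v=(x\triangle C,2r)$. By \eqref{E:Dist} and Lemma~\ref{L:Two}(b), $d_j(u,v)\ge p_1(\1_C)/4\ge j/4$.
\end{proof}

It remains to put the graphs $X_j$ together. We allow rescaling, so as to obtain Corollary~\ref{C:Scale} at the same time.

Let $o_j=(0,0)\in X_j$, and write $\ell(u)=d_j(u,o_j)$ for $u\in X_j$. Given positive numbers $\la=(\la_j)_{j\ge2}$, choose reals $t_j$ with $t_{j+1}-t_j=\max\{1,\la_j,\la_{j+1}\}$. Let $X(\la)$ be the disjoint union of the $X_j$, with the metric which equals $\la_jd_j$ on $X_j$ and is given by
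\[d(u,v)=\la_j\ell(u)+|t_j-t_l|+\la_l\ell(v)\qquad(u\in X_j,\ v\in X_l,\ j\ne l).\]
Then $X(\la)=A\cup B$, where $A=\bigcup_jX_{j,0}$ and $B=\bigcup_jX_{j,1}$.

\begin{lemma}\label{L:Glue}
For every $\la$, both $A$ and $B$ embed into $E$ with distortion bounded by an absolute constant.
\end{lemma}

\begin{proof}
Fix $\e\in\{0,1\}$. For $u=(x,t)\in X_{j,\e}$ put $\Psi_j(u)=(\Phi_{j,\e}(u),\ell(u))$. Since $\ell$ is $1$-Lipschitz, $\|\Psi_j(u)-\Psi_j(v)\|\asymp d_j(u,v)$.

We have $h(u)\le\ell(u)$ and $p_0(x)\le2\ell(u)$. If $\e=1$, then also $r\le\ell(u)$, and so $p_1(x)\le5\ell(u)$ by Lemma~\ref{L:Two}(a). Together with \eqref{E:Phi}, this shows that $\|\Psi_j(u)\|\asymp\ell(u)+1$.

The space $E$ contains an isometric copy of
\[\Big(\R\oplus\bigoplus_{j\ge2}\big(E_{j,\e}\oplus\ell_2(M_j)\oplus\R\big)\Big)_{\ell_2}.\]
Map $u\in X_{j,\e}$ to the vector with first coordinate $t_j$, with $\la_j\Psi_j(u)$ in the summand indexed by $j$, and with zeros elsewhere. Distances within one $X_{j,\e}$ are preserved up to absolute constants. For $u\in X_{j,\e}$ and $v\in X_{l,\e}$ with $j\ne l$, the distance between the images is equivalent to
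\[\la_j(\ell(u)+1)+|t_j-t_l|+\la_l(\ell(v)+1).\]
This is equivalent to $d(u,v)$, because $|t_j-t_l|\ge\max\{\la_j,\la_l\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Take $\la_j=1$ for all $j$. Then $X=X(\la)$ is the connected locally finite graph obtained by joining $o_j$ to $o_{j+1}$ for every $j$. Parts (a) and (b) are Proposition~\ref{P:E} and Lemma~\ref{L:Glue}.

Suppose that $f$ is a coarse embedding of $X$ into a space of nontrivial type. Since $X$ is a graph, $f$ is $\rho_2(1)$-Lipschitz. Theorem~\ref{T:Block} then gives $\rho_1(j/4)\le6\rho_2(1)$ for all large $j$. This contradicts $\rho_1(t)\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Scale}]
(a) Take $\la_j=1/j$. Let $f$ be a uniformly continuous map from $X(\la)$ into a space of nontrivial type, with modulus of continuity $\omega$. By Theorem~\ref{T:Block}, for all large $j$ there are points at distance at least $1/4$ whose images are at distance at most $6\omega(1/j)$. So $f$ is not a uniform embedding.

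(b) Take $\la_j=\max\{1,\rho(j/4)^{1/2}\}$. Since $\la_j\to\infty$, for each $R$ all but finitely many balls of radius $R$ are centered at points with no other point within distance $R$, and the remaining ones are finite. So $X(\la)$ has bounded geometry. If $f$ were a $\Lambda$-Lipschitz map as in the statement, then Theorem~\ref{T:Block} would give
\[\rho(j/4)\le\rho(\la_jj/4)\le6\Lambda\la_j\]
for all large $j$. This is impossible because $\rho$ is unbounded.
\end{proof}

\section{On unions and truncations}\label{S:Trunc}

In this section we identify the property whose failure is responsible for Theorem~\ref{T:Main}.

\begin{definition}\label{D:Trunc}
A Banach space $Z$ \emph{can be truncated in} a Banach space $Y$ if for every $a>0$ there are $t>0$ and a bounded map $F:Z\to Y$ such that
\begin{equation}\label{E:Trunc}
\|F(x)-F(y)\|\le1\ \text{ if }\|x-y\|\le1,\qquad\|F(x)-F(y)\|\ge a\ \text{ if }\|x-y\|\ge t.
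\end{equation}
\end{definition}

This holds if $Z$ embeds uniformly into a bounded subset of $Y$: it suffices to rescale the argument and the values of the embedding. In particular, it holds if $(Z,\min\{1,\|x-y\|\})$ embeds bilipschitzly into $Y$.

\begin{theorem}\label{T:Trunc}
Let $\cY$ be either the class of superreflexive spaces or the class of spaces of nontrivial type. For an infinite-dimensional Banach space $Z$ the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item Every finite union of sets coarsely embeddable into $Z$ embeds coarsely into some member of $\cY$.
\item The same holds for unions of two sets.
\item $Z$ can be truncated in some member of $\cY$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(a). We follow the gluing method of \cite{DG07}. Suppose that $Z$ can be truncated in $Y\in\cY$. Let $X=A_1\cup\dots\cup A_p$ with all $A_i$ nonempty, and let $\varphi_i:A_i\to Z$ be coarse embeddings with common control functions $\rho_1,\rho_2$. For $x\in X$ choose $\pi_i(x)\in A_i$ with $d(x,\pi_i(x))\le d(x,A_i)+1$.

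Fix $n\ge1$, and take $F$ as in \eqref{E:Trunc} with $a=4^n$. Choose $S\ge\max\{a,\sup\|F\|\}$ and $\mu>\rho_2(2nS+2n+2)$, and put
\[\chi_i(x)=\max\Big\{0,1-\frac{d(x,A_i)}{nS}\Big\},\qquad F_i(x)=F\big(\varphi_i(\pi_i(x))/\mu\big),\]
\[G_i(x)=\chi_i(x)\,\big(F_i(x),S\big)\in Y\oplus_2\R.\]

Suppose that $d(x,y)\le n$ and that $\chi_i(x),\chi_i(y)$ are not both zero. Then $d(\pi_i(x),\pi_i(y))\le2nS+2n+2$, so $\|F_i(x)-F_i(y)\|\le1$. Also $|\chi_i(x)-\chi_i(y)|\le1/S$. Thus $\|G_i(x)-G_i(y)\|\le3$ whenever $d(x,y)\le n$.

Now let $x\in A_i$, and let $d(x,y)$ be sufficiently large in terms of $n$. If $\chi_i(y)=0$, then $\|G_i(x)-G_i(y)\|\ge S\ge a$. Otherwise $d(\pi_i(x),\pi_i(y))\ge d(x,y)-nS-2$, and hence
\[a\le\|F_i(x)-F_i(y)\|\le\|F_i(x)-\chi_i(y)F_i(y)\|+(1-\chi_i(y))S\le2\|G_i(x)-G_i(y)\|.\]

So the map $G^{(n)}=(G_1,\dots,G_p)$ is bounded, it varies by at most $3\sqrt p$ on pairs at distance at most $n$, and it separates all sufficiently distant pairs by at least $4^n/2$. For a fixed $x_0\in X$, it follows that
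\[x\mapsto\big(2^{-n}(G^{(n)}(x)-G^{(n)}(x_0))\big)_{n\ge1}\]
is a coarse embedding into an $\ell_2$-sum of copies of $Y\oplus_2\R$. This sum belongs to $\cY$.

(b)$\Rightarrow$(c). We first divide $\cY$ into countably many subclasses. In the case of nontrivial type, let $\cY_l$ consist of the spaces of type $1+1/l$ with constant $l$. In the superreflexive case, let $\cY_l$ consist of the spaces whose modulus of convexity is at least $(\e/2)^l/l$. Each member of $\cY$ is isomorphic to a member of some $\cY_l$; in the superreflexive case this is Pisier's renorming theorem \cite{Pis75}. Each $\cY_l$ is closed under ultraproducts, and $\ell_2$-sums of its members belong to $\cY$; for uniform convexity see \cite{Day41}.

Suppose that (c) fails. Then for each $l$ there is $a_l$ such that no bounded map from $Z$ to a member of $\cY_l$ satisfies \eqref{E:Trunc} with $a=a_l$ and any $t$. Indeed, otherwise $Z$ could be truncated in an $\ell_2$-sum of members of $\cY_l$. By an ultraproduct argument, for each $j\ge1$ there is a finite set $V_j\subset Z$ with the following property.
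\begin{quote}
$(*)$ If $l\le j$ and $Y\in\cY_l$, then no map $F:V_j\to Y$ with $\sup\|F\|\le2j$ satisfies \eqref{E:Trunc} with $a=a_l$ and $t=j$.
\end{quote}

Form a weighted graph $X$ from disjoint copies of the sets $V_j$ and one more vertex $o$. Join distinct points $x,y$ of the same $V_j$ by an edge of weight $\|x-y\|$. Join each $x\in V_j$ to $o$ by its own path of $2j$ unit edges. Let $A$ consist of the vertices of these paths which are within $j$ steps of $o$, and let $B=X\setminus A$.

The set $A$ is isometric to a subset of a star with countably many rays. It embeds bilipschitzly into $Z$: send the rays along unit vectors whose mutual distances are at least $1/2$.

To embed $B$, use the Riesz lemma to choose, successively, unit vectors $z_x\in Z$ for $x\in V_j$, each at distance at least $1/2$ from the span of $V_j$ and the preceding ones. Send the vertex which lies $h$ steps from $x\in V_j$ on its path to $x+hz_x+v_j$. The vectors $v_j\in Z$ are chosen so that the images of the parts indexed by $j$ and $j'\ne j$ are at distance at least $j+j'$.

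Consider two vertices of $B$ lying $h$ and $h'$ steps from distinct points $x,y\in V_j$. The distance between their images is equivalent to $\|x-y\|+h+h'$, while their distance in $X$ is
\[\min\{\|x-y\|+h+h',\ 4j-h-h'\}.\]
The second term in this minimum is at least $2j$. Distances between different parts lie between $j+j'$ and $2(j+j')$. So the map contracts distances by at most an absolute factor. For each $R$, it expands by at most an absolute factor all pairs at distance at most $R$, except for finitely many pairs. Hence it is a coarse embedding of $B$ into $Z$.

By (b), there is a coarse embedding $f$ of $X$ into a member of some $\cY_l$. We may assume that $f(o)=0$ and $\rho_2(1)\le1$. Then $\|f\|\le2j$ on $V_j$, and the metric of $X$ on $V_j$ is $\min\{\|x-y\|,4j\}$. If $j\ge l$ and $\rho_1(j)\ge a_l$, then the restriction of $f$ to $V_j$ contradicts $(*)$.
\end{proof}

Combining Theorems~\ref{T:Main} and~\ref{T:Trunc}, we obtain the following.

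\begin{corollary}
The uniformly convex space $E$ defined in \eqref{E:E} does not embed uniformly into a bounded subset of any Banach space of nontrivial type. In particular, the truncated metric $\min\{1,\|x-y\|_E\}$ does not embed bilipschitzly into any such space.
\end{corollary}

For spaces of bounded geometry, Corollary~\ref{C:Scale}(b) rules out any prescribed lower bound on the compression of an embedding of the union. It does not rule out coarse embeddability itself, and we leave this case open.

\begin{problem}\label{P:BG}
Let $X=A\cup B$ have bounded geometry, where $A$ and $B$ embed coarsely into uniformly convex spaces. Does $X$ embed coarsely into a uniformly convex space?
\end{problem}

\end{document}
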